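\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
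\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Hochschild Cohomology of Toric Deligne--Mumford Stacks]
{Hochschild Cohomology of Toric Deligne--Mumford Stacks\\ and $K$-Equivalence Without Projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hochschild cohomology, with its cup product and Gerstenhaber bracket, of toric Deligne--Mumford stacks with nef anticanonical class. The answer is built from the Jacobian rings of the faces of a lattice polytope and does not involve the fan. It follows that $K$-equivalent stacks of this kind have isomorphic Hochschild cohomology, even if they are not projective and no chain of wall-crossings connects them.
\end{abstract}

\maketitle

\section{Introduction}

We determine the Gerstenhaber algebra $\HH^\bullet(X)$ for Calabi--Yau and weak Fano toric Deligne--Mumford stacks $X$ of any dimension, and show that it is invariant under toric $K$-equivalence. The motivation is the conjecture of Bondal--Orlov~\cite{BO} and Kawamata~\cite{Kawamata} that $K$-equivalence implies derived equivalence. For a crepant wall-crossing of toric GIT quotients this is a theorem of Kawamata, made equivariant by Coates--Iritani--Jiang--Segal~\cite{CIJS}. Many toric crepant resolutions are not GIT quotients, however, and Santos~\cite{Santos} has found unimodular triangulations that no sequence of flips joins to a regular one. Arguments that cross one wall at a time do not reach these resolutions. Zhang--Zhang~\cite{ZZ} have recently disproved the inequality half of the conjecture by computing Euler forms, so it is natural to ask whether a computable invariant also tells such resolutions apart.

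We prove that Hochschild cohomology does not. This falls short of the conjecture: we do not construct a derived equivalence, and our isomorphisms are on cohomology, not on Hochschild cochains. The formula that we obtain (Theorem~\ref{thm:main}) is, as far as we know, new in this generality even for projective stacks.

Our stacks have trivial generic stabilizer and satisfy two conditions:
\begin{enumerate}
\item the fan has convex support; and
\item the anticanonical class is nef.
\end{enumerate}
Every toric crepant resolution of an affine Gorenstein toric variety, by a variety or by a stack, is of this kind. So is every complete toric stack with trivial generic stabilizer and nef anticanonical class. We do not assume that there is an ample line bundle.

Several special cases of the formula are known. The cup product for a linear quotient $[\CC^n/G]$ was found by Anno~\cite{Anno} and Shepler--Witherspoon~\cite{SW}, and Wong~\cite{Wong} treated toric Calabi--Yau threefolds using dimer models. Hong~\cite{Hong} described the global polyvector fields on smooth complete toric varieties, and Filip~\cite{Filip} studied singular affine toric varieties. C\u{a}ld\u{a}raru--Huang~\cite{CH} have a conjectural description of the cup product for abelian orbifolds. Our formula resembles the logarithmic cohomology ring of Ganatra--Pomerleano~\cite{GP}, as mirror symmetry suggests that it should, but we use no symplectic geometry.

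We state the result in \S\ref{sec:formula}. In \S\ref{sec:weights} we show that each weight space of $\HH^\bullet(X)$ is detected on a Calabi--Yau open substack. In \S\ref{sec:products} we show that two classes can have a non-zero product or bracket only if the relevant open substack splits as a product, up to a finite \'etale cover. The K\"unneth formula then gives the answer, so we need no multiplicative Hochschild--Kostant--Rosenberg theorem for cohomology. In \S\ref{sec:independence} we remove the dependence on the fan. The additive part of that step is the combinatorial decomposition theorem of Barthel--Brasselet--Fieseler--Kaup~\cite{BBFK} and Bressler--Lunts~\cite{BL}, in the form used by Karu~\cite{Karu}; see also Borisov--Mavlyutov~\cite{BM}. What we add is compatibility with all the product decompositions at once.

\section{The Hochschild Cohomology Formula}
\label{sec:formula}

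\subsection{Toric Stacks and Polytopes}

We work over $\CC$. Let $N$ be a lattice of rank $n$, let $M$ be its dual, and let $T=N\otimes\CC^\times$. Write $\chi^u$ for the character of $T$ given by $u\in M$. Let $\Sigma$ be a simplicial fan in $N_\RR$, with a non-zero vector $b_i\in N$ chosen on each ray, and let $X$ be the associated toric Deligne--Mumford stack~\cite{BCS}. It is covered by charts
\[
U_\tau\cong[\CC^k/G_\tau]\times(\CC^\times)^{n-k},\qquad \tau\in\Sigma,\quad k=\dim\tau .
\]
The finite abelian group $G_\tau$ is in bijection with
\[
\Bx(\tau)=N\cap\big\{\textstyle\sum_{b_i\in\tau}c_ib_i: 0\le c_i<1\big\}.
\]
The union of the sets $\Bx(\tau)$ indexes the components of the inertia stack $IX$.

Let $\psi\colon|\Sigma|\to\RR$ be the function that is linear on each cone and satisfies $\psi(b_i)=1$. Conditions (1) and (2), which we assume from now on, say that $|\Sigma|$ is a convex set and $\psi$ is a convex function. Thus
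\[
P=\{x\in|\Sigma|:\psi(x)\le1\}=\conv(0,b_1,\dots,b_m)
\]
is a lattice polytope. Two such stacks are $K$-equivalent, via the identity map of $T$, exactly when they have the same $\psi$, that is, the same $P$.

\begin{notation}
A \emph{face} will always mean a face $F$ of $P$ that does not contain $0$. The empty face is allowed. Let $C_F$ be the cone over $F$, with $C_\emptyset=\{0\}$. Let $N_F$ be the lattice of points of $N$ in the linear span of $F$, let $d_F$ be its rank, and let $F^\perp\subset M_\CC$ be its annihilator. Let
\[
\Lambda_F\subset\Wedge^\bullet N_\CC
\]
be the ideal generated by $\bigwedge^{d_F}N_F$. We define $N_\tau$, $\tau^\perp$ and $\Lambda_\tau$ for a cone $\tau$ in the same way. Finally, set
\[
P^\circ=\{u\in M: u\ge-1\text{ on }P\},\qquad F_u=\{x\in P:u(x)=-1\}\quad(u\in P^\circ).
\]
\end{notation}

Each $C_F$ is the support of a subfan $\Sigma_F$ of $\Sigma$, because it is the zero set of a non-negative function $\psi-\ell$ with $\ell$ linear. Let $U_F\subset X$ be the corresponding open substack, and let $X_F$ be the $d_F$-dimensional stack defined by $\Sigma_F$ in the lattice $N_F$. Both satisfy (1) and (2). A splitting $N=N_F\oplus N'$ identifies $U_F$ with $X_F\times T'$, where $T'=N'\otimes\CC^\times$.

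\begin{definition}
A face $F$ is the \emph{join} of faces $F_1,\dots,F_k$ if $F\cap N$ is the disjoint union of the sets $F_i\cap N$ and the linear spans of the $F_i$ are independent.
\end{definition}

In a join, $\bigoplus_iN_{F_i}$ has finite index in $N_F$. The index need not be one.

\subsection{The Algebra of a Polytope}

Choose a number $c_b\in\CC$ for each lattice point $b$ that lies on a face, and put $f_F=\sum_{b\in F\cap N}c_b\,y^b$. We take the $c_b$ generic, so that for $F\neq\emptyset$ the function $f_F$ has no critical point on $\Spec\CC[N]$; see~\cite{Kouchnirenko}. The \emph{Jacobian ring} of $F$ is
\[
J_F=\CC[C_F\cap N]\big/\big(\partial_wf_F: w\in M_\CC\big),\qquad
\partial_wf_F=\sum_{b\in F\cap N}c_b\,w(b)\,y^b .
\]
Its dimension is the normalized volume $\Vol(F)$ of $\conv(0,F)$ in $N_F$~\cite{Kouchnirenko,Batyrev}. In particular $J_\emptyset=\CC$.

For $G\subset F$ there is a restriction map $J_F\to J_G$, $a\mapsto a|_G$, which kills the monomials outside $C_G$. If $F$ is the join of $G_1$ and $G_2$ then every $\partial_wf_{G_i}$ is of the form $\partial_{w'}f_F$. So multiplication of monomials defines a map
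\begin{equation}\label{eq:star}
J_{G_1}\otimes J_{G_2}\to J_F,\qquad a_1\otimes a_2\mapsto a_1*a_2 .
\end{equation}

Suppose that $u_1$, $u_2$ and $u=u_1+u_2$ all lie in $P^\circ$, and put
\begin{equation}\label{eq:G}
F=F_u,\qquad G_1=F\cap F_{u_1},\qquad G_2=F\cap F_{u_2}.
\end{equation}
At a lattice point of $F$, the values of $u_1$ and $u_2$ are integers that are at least $-1$ and add up to $-1$. Hence
\begin{equation}\label{eq:Cayley}
F\cap N=(G_1\cap N)\sqcup(G_2\cap N),\qquad u_1|_{G_2}=0,\qquad u_2|_{G_1}=0 .
\end{equation}
So either $F$ is the join of $G_1$ and $G_2$, or $d_{G_1}+d_{G_2}>d_F$. We call a pair $u_1,u_2\in P^\circ$ \emph{transverse} if $u_1+u_2\in P^\circ$ and $F$ is the join of $G_1$ and $G_2$.

We regard $\CC[M]\otimes\bigwedge^\bullet N_\CC$ as the algebra of polyvector fields on $T$, with the wedge product and the Schouten bracket.

\begin{definition}\label{def:H}
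Let
\[
\sfH(P)=\bigoplus_{u\in P^\circ}J_{F_u}\otimes\chi^u\Lambda_{F_u},
\]
graded by exterior degree. Given $a_i\in J_{F_{u_i}}$ and $\gamma_i\in\chi^{u_i}\Lambda_{F_{u_i}}$, with $u_1,u_2$ transverse, set
\begin{align*}
(a_1\otimes\gamma_1)\cdot(a_2\otimes\gamma_2)&=(a_1|_{G_1}*a_2|_{G_2})\otimes(\gamma_1\wedge\gamma_2),\\
[a_1\otimes\gamma_1,\,a_2\otimes\gamma_2]&=(a_1|_{G_1}*a_2|_{G_2})\otimes[\gamma_1,\gamma_2].
\end{align*}
If $u_1,u_2$ are not transverse, both operations are defined to be zero.
\end{definition}

For a transverse pair it is clear that $\gamma_1\wedge\gamma_2\in\chi^u\Lambda_F$. The same holds for $[\gamma_1,\gamma_2]$, by~\eqref{eq:Schouten} below.

\begin{theorem}\label{thm:main}
Let $X$ be a toric Deligne--Mumford stack satisfying \textup{(1)} and \textup{(2)}, with polytope $P$. There is a $T$-equivariant isomorphism of graded vector spaces
\[
\HH^\bullet(X)\cong\sfH(P)
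\]
that takes the cup product and the Gerstenhaber bracket to the operations in Definition~\ref{def:H}. Restriction to the open torus $T$ corresponds to $a\otimes\gamma\mapsto(a|_\emptyset)\,\gamma$.
\end{theorem}

The right-hand side does not involve $\Sigma$, so we obtain:

\begin{corollary}\label{cor:K}
Let $X_+\dashrightarrow X_-$ be a toric $K$-equivalence between stacks that satisfy \textup{(1)} and \textup{(2)}. Then $\HH^\bullet(X_+)$ and $\HH^\bullet(X_-)$ are $T$-equivariantly isomorphic Gerstenhaber algebras. In particular this holds for any two toric crepant resolutions of an affine Gorenstein toric variety, projective or not.
\end{corollary}

\begin{corollary}
Let $G\subset\mathrm{SL}_n(\CC)$ be a finite group of diagonal matrices, and let $Y\to\CC^n/G$ be any proper toric crepant resolution. Then $\HH^\bullet(Y)$ and $\HH^\bullet(\CC[x_1,\dots,x_n]\rtimes G)$ are isomorphic Gerstenhaber algebras.
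\end{corollary}

\begin{example}
Let $P$ be the triangle with vertices $(1,0)$, $(-1,2)$, $(0,-1)$. This is the polytope of both the Hirzebruch surface $\mathbb{F}_2$ and the stack $\mathbb{P}(1,1,2)$. The set $P^\circ$ has nine elements. The face $F_u$ is empty for $u=0$, a vertex for five weights, and an edge for the other three. The edges have volumes $1,1,2$. So $\HH^0$, $\HH^1$, $\HH^2$ have dimensions $1$, $7$, $10$.
\end{example}

\begin{example}
For either small resolution of the conifold, $P$ is the pyramid over a unit square $F$ at height one. Here $\dim J_F=2$, and $J_G=\CC$ for every other face $G$. So $\HH^\bullet(X)$ consists of the global polyvector fields together with one more class, of degree three and weight $u=(0,0,-1)$. Two opposite edges of $F$ give a decomposition $u=u_1+u_2$. This pair is not transverse, as the spans of the two edges meet in a line.
\end{example}

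\section{The Weight Decomposition}
\label{sec:weights}

\subsection{Hochschild Invariants of Stacks}

Let $U$ be an $n$-dimensional toric Deligne--Mumford stack with trivial generic stabilizer, and let $\delta$ be its diagonal. The Gerstenhaber algebra $\HH^\bullet(U)=\Ext^\bullet_{U\times U}(\delta_\star\cO,\delta_\star\cO)$ acts on $\HH_\bullet(U)$ by cap product. These structures are compatible with restriction to open substacks. Both spaces are graded by $M$, and we indicate weights by a subscript. A vector $v\in N_\CC$ defines a vector field, and so a class in $\HH^1(U)_0$, such that $[v,\xi]=u(v)\,\xi$ for every $\xi$ of weight $u$. On a torus we recover polyvector fields, acting on forms by contraction. We will use four further standard facts.

\begin{itemize}
\item[(H1)] There is a $T$-equivariant local-to-global spectral sequence, natural for open immersions, that converges to $\HH^\bullet(U)$ and starts from
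$H^\bullet\big(IU,\bigwedge^\bullet T_{IU}\otimes\det\nu\big)$.
Here $\nu$ is the normal bundle of $IU\to U$. This comes from the local calculation in~\cite{Anno,SW,ACH}.

\item[(H2)] There are isomorphisms $\HH_k(U)\cong\bigoplus_qH^q(IU,\Omega^{k+q})$, compatible with \'etale pull-back and with external products~\cite{Baranovsky,ACH,FPSS}. The K\"unneth isomorphisms for $\HH^\bullet$ and $\HH_\bullet$ respect cup and cap products.

\item[(H3)] If $\Omega$ is a nowhere vanishing $n$-form on $U$ then $-\cap\Omega\colon\HH^k(U)\to\HH_{n-k}(U)$ is an isomorphism. The Connes operator kills $\Omega$, since $\HH_{n+1}(U)=0$. It therefore corresponds to an operator $D$ of degree $-1$ on $\HH^\bullet(U)$ with
\[
[\xi,\xi']=\pm D(\xi\xi')\pm D(\xi)\,\xi'\pm\xi\,D(\xi');
\]
see~\cite{Ginzburg,Lambre}. If $\Omega$ is a $T$-eigenvector then $D$ preserves weights.

\item[(H4)] Suppose that $U=[\widetilde U/A]$, with $A$ a finite subgroup of the torus of $\widetilde U$. Then $\HH^\bullet(U)$ and $\HH_\bullet(U)$ are graded by $A$, and the pieces indexed by the identity are $\HH^\bullet(\widetilde U)^A$ and $\HH_\bullet(\widetilde U)^A$. The inclusion $j$ of these pieces respects cup product, cap product and restriction. In terms of (H2), the identity piece of homology comes from the components of $IU$ in the image of $I\widetilde U$, and on it $j$ is inverse to pull-back. This is the usual decomposition for a crossed product by a finite group; compare~\cite{Baranovsky,ACH}.
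\end{itemize}

We give a fan the topology whose open sets are its subfans. A sheaf on a fan is then a collection of vector spaces, one for each cone, with restriction maps to faces.

\subsection{Reduction to a Face}

\begin{proposition}\label{prop:face}
If $u\notin P^\circ$ then $\HH^\bullet(X)_u=0$. If $u\in P^\circ$ then restriction $\HH^\bullet(X)_u\to\HH^\bullet(U_{F_u})_u$ is an isomorphism.
\end{proposition}

\begin{proof}
By (H1) it is enough to prove both claims for the cohomology of $\bigwedge^\bullet T_{IX}\otimes\det\nu$ on the component indexed by a box element $v$. Let $\sigma$ be the smallest cone containing $v$. Let $\cE(\tau)$ be the space of sections of weight $u$ on this component over $U_\tau$. The charts are cohomologically affine, so the groups in question are the cohomology groups of the sheaf $\cE$ on $\Sigma$.

Call a cone $\tau$ \emph{good} if $\psi+u\ge0$ on $\tau$. Let $\tau_u$ be the face of $\tau$ generated by those $b_i$ with $u(b_i)=-1$. In the coordinates $x_i$ on $\CC^k$, the vector field $b_i$ is $x_i\partial_i$ and $\chi^u$ is a unit times $\prod x_i^{u(b_i)}$. The component is empty over $U_\tau$ unless $\sigma\subset\tau$, in which case it is cut out by the $x_i$ with $b_i\in\sigma$. Its sections are spanned by the products of polyvector fields on the torus factor with expressions $x^\alpha\bigwedge_{i\in I}\partial_i$, where $i\in I$ and $\alpha_i=0$ whenever $b_i\in\sigma$. Reading off the weights, we find
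\[
\cE(\tau)=
\begin{cases}
\chi^u\Lambda_{\tau_u}&\text{if $\tau$ is good and $\sigma\subset\tau_u$,}\\
0&\text{otherwise.}
\end{cases}
\]
The restriction maps between non-zero spaces are the inclusions.

Suppose that $u\in P^\circ$. Then every cone is good, and $\tau_u=\tau\cap C_{F_u}$. The restriction $\cE(\tau)\to\cE(\tau\cap C_{F_u})$ is an isomorphism for all $\tau$. So $\Sigma$ and $\Sigma_{F_u}$ give the same \v{C}ech complex.

Now suppose that $u\notin P^\circ$. Tensoring together the resolutions $\CC b_i\simeq[\bigwedge^\bullet(\CC b_i)\to\CC]$ gives an exact sequence
\[
0\to\Lambda_{\tau_u}\to\Wedge^\bullet N_\CC\to
\bigoplus_{\substack{\kappa\subset\tau_u\\ \dim\kappa=1}}\Wedge^\bullet(N/N_\kappa)_\CC\to
\bigoplus_{\substack{\kappa\subset\tau_u\\ \dim\kappa=2}}\Wedge^\bullet(N/N_\kappa)_\CC\to\cdots
\]
that is compatible with restriction. Hence $\cE$ has a finite resolution by direct sums of sheaves $\cC_\kappa$ of the following kind. Here $\kappa\in\Sigma$ is a cone on which $\psi+u$ vanishes, and $\cC_\kappa(\tau)$ is $\CC$ if $\tau$ is good and contains $\kappa$, and zero otherwise. (The condition $\sigma\subset\tau_u$ is absorbed by enlarging $\kappa$.)

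On the star of $\kappa$, the function $\psi+u$ descends to a piecewise linear function $\phi$ on the quotient fan. By the usual computation of the cohomology of toric line bundles~\cite[\S9.1]{CLS},
\[
H^i(\Sigma,\cC_\kappa)=\widetilde H^{i-1}\big(\{\phi<0\},\CC\big).
\]
Near a point $x$ in the relative interior of $\kappa$, the set $|\Sigma|$ and the function $\psi+u$ are pulled back from the quotient. So $\phi$ is a convex function on a convex set. Some $b_i$ has $(\psi+u)(b_i)<0$, and by convexity $\psi+u$ is negative on the open segment from $x$ to $b_i$. Thus $\{\phi<0\}$ is convex and non-empty. It follows that $\cC_\kappa$ has no cohomology, and neither does $\cE$.
\end{proof}

\subsection{The Contribution of a Face}

Let $S=\Sym M_\CC$. For a subfan $\Sigma'\subset\Sigma$, let $L(\Sigma')$ be the vector space with basis $y^x$, $x\in|\Sigma'|\cap N$. We make it an $S$-module by setting
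\begin{equation}\label{eq:action}
w\cdot y^x=\sum_iw(b_i)\,y^{x+b_i},\qquad w\in M_\CC,
\end{equation}
where the sum is over those $i$ such that $x$ and $b_i$ lie in a common cone of $\Sigma'$. This is the deformed semigroup ring of~\cite{BCS,BM}. Restriction to a smaller subfan kills the monomials outside it, and this makes $L$ a flabby sheaf of $S$-modules. Put
\[
L_F=L(\Sigma_F),\qquad S_F=\Sym(M_\CC/F^\perp),\qquad H_F=L_F/M_\CC L_F .
\]

\begin{lemma}\label{lem:free}
The module $L_F$ is free of finite rank over $S_F$.
\end{lemma}

\begin{proof}
It is the direct sum, over box elements $v\in C_F$, of $y^v$ times the Stanley--Reisner ring of the closed star of the smallest cone containing $v$. A closed star in a triangulation of the polytope $F$ is a ball. By Reisner's criterion~\cite[\S5.3]{BH}, these rings are Cohen--Macaulay of dimension $d_F$. A basis of $M_\CC/F^\perp$ is a linear system of parameters for each of them.
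\end{proof}

\begin{lemma}\label{lem:homology}
The space $\HH_\bullet(U_F)_0$ is the homology of the Koszul complex $L_F\otimes\bigwedge^\bullet M_\CC$. The cycles $L_F\otimes\bigwedge^\bullet F^\perp$ identify it with $H_F\otimes\bigwedge^\bullet F^\perp$, where $H_F$ has degree zero.
\end{lemma}

\begin{proof}
The forms of weight zero on $IU_\tau$ are $\bigoplus_{v\in\Bx(\tau)}y^v\otimes\bigwedge^\bullet\tau^\perp$, where $y^v$ labels the component. They form a subcomplex, with zero differential, of the complex of sheaves $L\otimes\bigwedge^\bullet M_\CC$. The inclusion is a quasi-isomorphism, because $L(\tau)$ is free over $\Sym(M_\CC/\tau^\perp)$ on the elements $y^v$. Since $L$ is flabby, (H2) gives the first claim. The second follows from Lemma~\ref{lem:free}, as $F^\perp$ acts on $L_F$ by zero.
\end{proof}

Fix a generator $\Omega_0$ of $\bigwedge^nM_\CC$, viewed as an invariant $n$-form on $T$. Contraction $\theta\mapsto\iota_\theta\Omega_0$ identifies $\Lambda_F$ with $\bigwedge^\bullet F^\perp$. Let $u\in M$ be any weight that equals $-1$ on $F$. Then $\chi^{-u}\Omega_0$ is a nowhere vanishing form on $U_F$. By (H3) and Lemma~\ref{lem:homology}, there is an isomorphism of graded vector spaces
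\begin{equation}\label{eq:e}
e_u\colon H_F\otimes\Lambda_F\xrightarrow{\ \sim\ }\HH^\bullet(U_F)_u,\qquad
e_u(a,\theta)\cap\chi^{-u}\Omega_0=a\otimes\iota_\theta\Omega_0 .
\end{equation}
In particular $\HH^\bullet(U_F)_u$ vanishes in degrees below $d_F$. The corresponding weight space of $\HH^\bullet(X_F)$ is concentrated in degree $d_F$.

\section{The Cup Product and the Bracket}
\label{sec:products}

Suppose that $F$ is the join of $F_1,\dots,F_k$. Every cone of $\Sigma_F$ is a product of cones of the $\Sigma_{F_i}$, and $C_F=\prod_iC_{F_i}$. Therefore
\begin{equation}\label{eq:productfan}
\Sigma_F=\Sigma_{F_1}\times\dots\times\Sigma_{F_k}.
\end{equation}
So if $F$ is the join of $G_1$ and $G_2$, the rule $y^{x_1}\otimes y^{x_2}\mapsto y^{x_1+x_2}$ defines a map $*\colon H_{G_1}\otimes H_{G_2}\to H_F$ like that in~\eqref{eq:star}. We also have restriction maps $H_F\to H_G$.

\begin{lemma}\label{lem:rules}
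The maps \eqref{eq:e} have the following properties.
\begin{enumerate}
\item[(a)] For $G\subset F$, the restriction of $e_u(a,\theta)$ to $U_G$ is $e_u(a|_G,\theta)$. On $U_\emptyset=T$ we have $e_u(1,\theta)=\chi^u\theta$.
\item[(b)] On a product of two stacks, $e_u(a,\theta)\boxtimes e_{u'}(a',\theta')=e_{u+u'}(a*a',\theta\wedge\theta')$.
\item[(c)] For $v\in N_\CC$ we have $e_u(a,\theta)\cdot v=e_u(a,\theta\wedge v)$.
\item[(d)] Let $\widetilde N\subset N$ be a sublattice of finite index containing every $b_i\in F$, and use tildes for the objects that it defines. Let $\jmath\colon\widetilde H_F\to H_F$ be induced by the inclusion of lattices. Then $j(\tilde e_u(a,\theta))=e_u(\jmath(a),\theta)$ for $u\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identification in Lemma~\ref{lem:homology} comes from a map of sheaves on the fan. This gives~(a). For a product fan, that map is the tensor product of the maps for the factors. Cap product and contraction obey the same sign rule for external products, and $a$, $a'$ have degree zero. This gives~(b).

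For (c), write $U_F=X_F\times T'$. By (a) and (b), $e_u(a,\theta)$ is the external product of a class $\xi$ on $X_F$ with a polyvector field on $T'$. The claim is clear for $v\in N'_\CC$. For $v\in N_F\otimes\CC$ we have $\theta\wedge v=0$, and also $\xi\cdot v=0$ because the weight space of $\xi$ lies in a single degree.

For (d), we have $U_F=[\widetilde U_F/A]$ with $A\cong N/\widetilde N$, and classes whose weight lies in $M$ are $A$-invariant. A component of $IU_F$ is in the image of $I\widetilde U_F$ exactly when its box element lies in $\widetilde N$. By (H4), the map $j$ on homology of weight zero is therefore induced by the inclusion $\widetilde L_F\subset L_F$, and $j$ takes the form $\chi^{-u}\Omega_0$ to itself. Now use the fact that $j$ respects cap products.
\end{proof}

For the rest of this section, let $u_1$, $u_2$ and $u=u_1+u_2$ lie in $P^\circ$, and define $F$, $G_1$, $G_2$ by~\eqref{eq:G}. Let $d_i=d_{G_i}$, and let $\omega_i$ generate $\bigwedge^{d_i}N_{G_i}$. Proposition~\ref{prop:face}, applied to $U_F$, shows that
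\[
\HH^\bullet(U_F)_{u_i}\cong\HH^\bullet(U_{G_i})_{u_i}.
\]
Given $a_i\in H_{G_i}$, let $\xi_i\in\HH^{d_i}(U_F)_{u_i}$ be the unique class that restricts to $e_{u_i}(a_i,\omega_i)$. Note that $d_i$ is the lowest degree that occurs in this weight.

\begin{proposition}\label{prop:cup}
If $u_1,u_2$ are transverse then $\xi_1\xi_2=e_u(a_1*a_2,\omega_1\wedge\omega_2)$. Otherwise $\xi_1\xi_2=0$.
\end{proposition}

\begin{proof}
Choose a splitting $N=N_F\oplus N'$, and let $w_i$ be the restriction of $u_i$ to $N'$.

Suppose first that the pair is not transverse. Since $\xi_i$ has the lowest degree in its weight, the K\"unneth formula gives $\xi_i=\xi_i'\boxtimes\chi^{w_i}$ with $\xi_i'\in\HH^{d_i}(X_F)$. The product $\xi_1'\xi_2'$ has degree $d_1+d_2>d_F$, and it lies in a weight space that is concentrated in degree $d_F$. So it vanishes.

Suppose next that the pair is transverse and that $N_F=N_{G_1}\oplus N_{G_2}$. By~\eqref{eq:productfan} we have $U_F=X_{G_1}\times X_{G_2}\times T'$. Let $\bar u_i$ be the restriction of $u_i$ to $N_{G_i}$, and let $\eta_i=e_{\bar u_i}(a_i,\omega_i)\in\HH^{d_i}(X_{G_i})$. By~\eqref{eq:Cayley} and Lemma~\ref{lem:rules}(a),(b), the classes
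\[
\eta_1\boxtimes1\boxtimes\chi^{w_1},\qquad 1\boxtimes\eta_2\boxtimes\chi^{w_2}
\]
have the weights and the restrictions that characterize $\xi_1$ and $\xi_2$. Their product is $\eta_1\boxtimes\eta_2\boxtimes\chi^{w_1+w_2}$, which equals $e_u(a_1*a_2,\omega_1\wedge\omega_2)$ by Lemma~\ref{lem:rules}(b).

For a general transverse pair, put $\widetilde N=N_{G_1}\oplus N_{G_2}\oplus N'$. This contains every $b_i\in F$, by~\eqref{eq:Cayley}. The cone $C_{G_i}$ has the same lattice points in $\widetilde N$ as in $N$, so $\widetilde H_{G_i}=H_{G_i}$, and $a_i$ defines a class $\tilde\xi_i$ on $\widetilde U_F$. Lemma~\ref{lem:rules}(d) for the face $G_i$ shows that $j(\tilde\xi_i)$ and $\xi_i$ agree on $U_{G_i}$. Hence they are equal, and $\xi_1\xi_2=j(\tilde\xi_1\tilde\xi_2)$. The result now follows from the previous case and Lemma~\ref{lem:rules}(d) for the face $F$.
\end{proof}

\begin{proposition}\label{prop:bracket}
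We have $[\xi_1,\xi_2]=0$.
\end{proposition}

\begin{proof}
Apply (H3) to $U_F$ and the form $\chi^{-u}\Omega_0$. The operator $D$ preserves weights and lowers degrees, so it kills any class that has the lowest degree in its weight. This is true of $\xi_1$ and $\xi_2$. By Proposition~\ref{prop:cup}, the product $\xi_1\xi_2$ is either zero or of degree $d_F$, so $D$ kills it too.
\end{proof}

Let $\sfH(\Sigma)$ be defined as in Definition~\ref{def:H}, but with the spaces $H_F$ in place of the rings $J_F$. Proposition~\ref{prop:face} and~\eqref{eq:e} give an isomorphism of graded vector spaces
\begin{equation}\label{eq:iso}
\sfH(\Sigma)\xrightarrow{\ \sim\ }\HH^\bullet(X),
\end{equation}
which sends $a\otimes\chi^u\theta$ to the class of weight $u$ that restricts to $e_u(a,\theta)$ on $U_{F_u}$.

\begin{corollary}\label{cor:Sigma}
The isomorphism \eqref{eq:iso} respects products and brackets.
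\end{corollary}

\begin{proof}
Let $x_i\in\HH^\bullet(X)_{u_i}$ be the image of $a_i'\otimes\gamma_i$, where $\gamma_i$ is homogeneous. If $u=u_1+u_2\notin P^\circ$ then $x_1x_2$ and $[x_1,x_2]$ vanish, by Proposition~\ref{prop:face}. Otherwise the same proposition allows us to compute both after restricting to $U_F$, where $F=F_u$.

Since $\Lambda_{F_{u_i}}\subset\Lambda_{G_i}$, we can write $\gamma_i=\chi^{u_i}\omega_i\wedge\theta_i$ with $\theta_i\in\bigwedge^\bullet N_\CC$. Put $a_i=a_i'|_{G_i}$. By Lemma~\ref{lem:rules}(a),(c), the classes $x_i|_{U_F}$ and $\xi_i\theta_i$ agree on $U_{G_i}$, so they are equal. The formula for the product follows from Proposition~\ref{prop:cup} and Lemma~\ref{lem:rules}(c).

To compute the bracket, expand by the Leibniz rule and use the relations
\[
[\xi_1,\xi_2]=0,\qquad[v,\xi_i]=u_i(v)\,\xi_i,\qquad[v,v']=0\qquad(v,v'\in N_\CC).
\]
This gives $[\xi_1\theta_1,\xi_2\theta_2]=\xi_1\xi_2\,\zeta$, where $\zeta\in\bigwedge^\bullet N_\CC$ depends only on the $u_i$, $d_i$ and $\theta_i$. By~\eqref{eq:Cayley}, the polyvector fields $\chi^{u_i}\omega_i$ satisfy the same relations as the $\xi_i$. Hence
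\begin{equation}\label{eq:Schouten}
[\gamma_1,\gamma_2]=\chi^u\,\omega_1\wedge\omega_2\wedge\zeta
\end{equation}
with the same $\zeta$. The formula for the bracket now follows from Proposition~\ref{prop:cup} as well.
\end{proof}

\section{The Algebra Does Not Depend on the Fan}
\label{sec:independence}

It remains to compare $\sfH(\Sigma)$ with $\sfH(P)$. When $\Sigma_F$ comes from a regular triangulation, $L_F$ is a degeneration of $\CC[C_F\cap N]$. In general no such degeneration is available, so we compare the two as $S$-modules, one face at a time.

\begin{proposition}\label{prop:compare}
There are linear isomorphisms $H_F\to J_F$, one for each face, that commute with restriction and with the maps $*$. For $F=\emptyset$ the isomorphism is the identity of $\CC$.
\end{proposition}

\begin{proof}
A face can be a join in several ways, and these give different sublattices of $N_F$. To treat them all at once, we pass to rational points. Let $\widehat L_F$ and $\widehat R_F$ be two copies of the vector space with basis $y^x$, $x\in C_F\cap N_\QQ$. Let $w\in M_\CC$ act on $\widehat L_F$ by~\eqref{eq:action}, and on $\widehat R_F$ by multiplication by $\partial_wf_F$. We give $y^x$ the \emph{degree} $\psi(x)\in\QQ$ and the \emph{class} $x+N\in N_\QQ/N$. The action of $w$ raises the degree by one and preserves the class.

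In both modules, the part of a given class $x+N$ is free of finite rank over $S_F$. Indeed, it is a direct summand of the submodule spanned by the points of the lattice $N_x=N+\ZZ x$. For $\widehat L_F$ this submodule is free by Lemma~\ref{lem:free}, applied to $N_x$. For $\widehat R_F$ it is the ring $\CC[C_F\cap N_x]$, which is Cohen--Macaulay by Hochster's theorem~\cite[\S6.3]{BH}. On the torus orbit of a face $G\subset F$, the functions $\partial_wf_F$ restrict to the $\partial_wf_G$. By our choice of coefficients, their only common zero is therefore the vertex. So the ring is finite over $S_F$, and hence free.

If $F$ is the join of $F_1,\dots,F_k$, then by~\eqref{eq:productfan} and the equality $f_F=\sum_if_{F_i}$, addition of exponents gives isomorphisms
\begin{equation}\label{eq:tensor}
\widehat L_F\cong\bigotimes_i\widehat L_{F_i},\qquad\widehat R_F\cong\bigotimes_i\widehat R_{F_i}
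\end{equation}
of modules over $S_F=\bigotimes_iS_{F_i}$. These respect degree and class.

We now construct $S$-linear isomorphisms $\varphi_F\colon\widehat L_F\to\widehat R_F$, preserving degree and class, such that:
\begin{enumerate}
\item[(i)] the $\varphi_F$ commute with restriction; and
\item[(ii)] $\varphi_F=\bigotimes_i\varphi_{F_i}$ whenever $F$ is the join of the $F_i$.
\end{enumerate}
We use induction on $d_F$, starting from $\varphi_\emptyset=\mathrm{id}$. A non-empty face $F$ has a finest expression as a join of non-empty faces, given by the connected components of the matroid of the set of vectors $F\cap N$. Every other expression of $F$ as a join is obtained by grouping these components.

Suppose that $F$ has components $F_1,\dots,F_k$ with $k\ge2$. Define $\varphi_F=\bigotimes_i\varphi_{F_i}$ using~\eqref{eq:tensor}. Then (ii) holds for $F$, because it holds for smaller faces. A proper face $G$ of $F$ is the join of the faces $G\cap F_i$, so $\varphi_G=\bigotimes_i\varphi_{G\cap F_i}$. This gives (i).

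Suppose instead that $F$ has one component, so that (ii) imposes no condition. The inverse limit of the modules $\widehat L_G$ over the proper faces $G$ of $F$ has a basis indexed by the rational points on the relative boundary of $C_F$. So $\widehat L_F$ surjects onto it. The same is true for $\widehat R_F$, and the maps $\varphi_G$ identify the two limits. Fix a class. We then have two graded free $S_F$-modules of finite rank, each with a surjection onto the same graded module $B$. Each is the direct sum of a minimal free cover of $B$ and a graded free module that maps to zero. The two minimal covers are isomorphic over $B$. The two modules have the same Hilbert series, since they have the same graded basis over $\CC$. So the complementary free summands are isomorphic too. Doing this for every class gives a map $\varphi_F$ that satisfies (i).

Finally, restrict $\varphi_F$ to the trivial class and reduce modulo $M_\CC$. This gives an isomorphism $H_F\to J_F$. It commutes with restriction by (i), and with $*$ by (ii).
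\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operations in Definition~\ref{def:H} involve only restriction and the maps $*$. So Proposition~\ref{prop:compare} gives an isomorphism $\sfH(\Sigma)\cong\sfH(P)$ that respects them. Combine this with Corollary~\ref{cor:Sigma}. The claim about restriction to $T$ follows from Lemma~\ref{lem:rules}(a).
\end{proof}

\begin{remark}
The isomorphism in Corollary~\ref{cor:K} depends on choices, made at those faces that are not joins of smaller faces. We do not claim that it is induced by a Fourier--Mukai functor. Whether $X_+$ and $X_-$ are always derived equivalent remains open.
\end{remark}

\end{document}
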